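# Kinetic theory of the dependence of homogeneous ice nucleation in water droplets on their radii and its implication for the ice–air interfacial tension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the total ice nucleation rate $J(T,R)$ in a supercooled water droplet of radius $R$ from a kinetic equation. The clusters are prisms that change their size, shape, position and orientation, and that interact with the deformable droplet surface across a premelted film. The pre-exponential factor of the surface-stimulated mode, postulated in earlier theories, is thereby calculated. In the limit of a high nucleation barrier $W_*$, the rate is $J=J_v(1+R_c/R)$, where $J_v$ is the bulk rate and the crossover radius $R_c$ is proportional to the equilibrium adsorption length of the nucleus at the surface. The kinetic coefficients enter $R_c$ only through one factor, whose upper and lower bounds differ by $\sqrt2$. Weakly attracting and repelling surfaces are also covered, and exact bounds on $J$ are obtained for any barrier. Within this model the Djikaev–Ruckenstein expression overestimates the surface mode by a factor that grows as $(W_*/k_BT)^{3/2}$. At 236 K this factor is roughly 10 to 200 for the film parameters considered. A crossover radius of 2 μm then corresponds to an ice–air interfacial tension of 84–88 dyn/cm instead of about 91 dyn/cm.

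## 1 Introduction

Much of the ice in cirrus clouds forms when supercooled droplets freeze without the help of foreign particles.$^{1}$ Cloud models describe this process by a nucleation rate per unit volume, usually taken to be the rate $J_v(T)$ in bulk water.$^{2}$ Atmospheric droplets are small, however, and their surface may make the rate depend on their radius.

Tabazadeh, Djikaev, Reiss and co-workers$^{3,4}$ showed that the nucleation barrier is lower at the surface whenever a crystal facet is only partially wetted by its melt. Experiments indicate that nucleation is volume-based in large droplets$^{5}$ but may be surface-dominated at radii of a few micrometers,$^{6,7}$ although the latter evidence is not conclusive.$^{8}$ Djikaev$^{9}$ argued that premelting prevents clusters from originating at the surface itself, so that they must emerge beneath it. On this basis Djikaev and Ruckenstein$^{10}$ proposed an explicit function $J(T,R)$ and used it to extract the ice–air interfacial tension from freezing data. They later included line tension.$^{11}$

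Other work has clarified separate parts of the problem. The barrier has been expressed through the free energy of binding of the crystal to the interface.$^{12}$ Simulations of thin films have found suppression, enhancement, or little change of the rate, depending on the water model and film thickness.$^{13-15}$ The Laplace pressure is known to slow nucleation in nanodroplets.$^{16,17}$ An analysis of surface forces indicates that ice adheres to the water surface from below, across a premelted film.$^{18}$ To our knowledge, however, the ratio of the surface and volume rates has not been obtained for this situation by solving a kinetic equation. Its pre-exponential factor has been either assumed or fitted.

In what follows we calculate this ratio within the capillarity approximation. The tools are Langer's theory of multidimensional barrier crossing$^{19}$ and its variational formulation.$^{20}$ The new results are the rate formula (11)–(13), the bounds (14) on its kinetic factor, and its extension to weak and repulsive interactions. We also give sharp bounds on how the barrier depends on the assumed crystal shape.

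## 2 Volume-based and surface-stimulated nucleation of prismatic clusters

Let $\sigma_b$ and $\sigma_p$ be the ice–water tensions of the basal and prismatic facets. Let $\sigma^{sv}$ be the ice–air tension of the basal facet and $\sigma^{lv}$ the surface tension of water. The basal facet is partially wetted when

$$u\equiv(\sigma^{sv}-\sigma^{lv})/\sigma_b<1. \tag{1}$$

Denote by $\Delta$ the free energy gained per unit volume of ice. The volume-based nucleus is a regular hexagonal prism with apothem $a=2\sigma_p/\Delta$, half-height $h=2\sigma_b/\Delta$, basal area $A_*=2\sqrt3\,a^2$ and work of formation $W_*=2\sigma_bA_*$. We write

$$B=W_*/k_BT,\qquad s=(1+u)/2,\qquad E=(1-s)B .$$

In this notation the expression of ref. 10 is

$$J/J_v=1+\big[1-(1-uh/R)^3\big]\big(e^{E}-1\big),\qquad\text{so that}\qquad R_c^{\rm DR}\simeq3uh\,(e^E-1). \tag{2}$$

It assumes that every cluster in a layer of thickness $uh$ crosses the lowered barrier $sW_*$ with the bulk pre-exponential factor. The layer thickness is postulated, and the need to align a facet with the surface is ignored (in ref. 9 it was represented by a constant $1/\pi$ per facet). Moreover, eq. (2) predicts no enhancement at $u=0$, although the barrier is then halved. It therefore gives two values of $u$ for one measured rate.

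### 2.1 Work of formation of a cluster near the droplet surface

We let all eight facets of a cluster move independently. If the side facets lie at distances $a_1,\dots,a_6$ from the axis, the edges of the base have lengths $l_j=(2/\sqrt3)(a_{j-1}+a_{j+1}-a_j)$, and its area is $A=\frac12\sum a_jl_j$.

On the six Fourier modes of $a_j$, the combination in parentheses has the eigenvalues $1,0,0,-2,-2,-3$. The first mode is the mean of the $a_j$, which we write as $ax$. The two null modes are lateral translations. The remaining three, suitably normalized, form a vector $\boldsymbol\xi$ of shape distortions. The perimeter is then $4\sqrt3\,ax$, and

$$\alpha\equiv A/A_*=x^2-|\boldsymbol\xi|^2 .$$

Write the height of the cluster as $2hy$. Adding the volume, basal and side contributions gives the work of formation in the bulk as $W_*w_1$, where for any $s$ we define

$$w_s=s\alpha+2y(x-\alpha). \tag{3}$$

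Near the surface the work is $W_*w=W_*w_1+U$. The interaction $U$ depends on the cluster shape, the depth $z$ of its center, and its orientation.

A basal facet $\Omega$ that faces the surface is covered by a liquid film. Let $g(d)$ be the excess free energy per unit area of a film of thickness $d$. We assume that $g$ vanishes for thick films and has a unique, nondegenerate minimum at $d_0$. Since $\sigma^{sv}=\sigma_b+\sigma^{lv}+g(d_0)$, we may write

$$g(d_0)=-(1-u)\sigma_b,\qquad g''\equiv g''(d_0)=(1-u)\sigma_b/\delta^2, \tag{4}$$

where the second equality defines a molecular length $\delta$.

Let the facet have a small slope $\boldsymbol\theta$, and let $\eta(\mathbf r)$ be the height of the liquid surface above its centroid. Then

$$U=\min_\eta\Big\{\frac{\sigma^{lv}}2\int|\nabla\eta|^2d^2r+\int_\Omega g(\eta-\boldsymbol\theta\cdot\mathbf r)\,d^2r\Big\}. \tag{5}$$

The minimum is taken at a given mean film thickness $d$, and $z=d+hy$. The curvature of the droplet over the facet is neglected, since $R\gg h$.

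Equation (5) gives $U\ge-(1-u)\sigma_bA$, that is,

$$w\ge w_s,\quad\text{with equality only if } d=d_0 \text{ and } \boldsymbol\theta=0 . \tag{6}$$

For strongly tilted clusters the form of $U$ is not needed. We assume only that $U$ is continuous, that it obeys eq. (6), and that it vanishes beyond a depth $z_0$ of the order of the nucleus size. The second assumption expresses the premise of ref. 10 that the surface attracts only a basal facet.

Expansion of eq. (5) about its minimum yields

$$U=-(1-u)\sigma_bA+\tfrac12Ag''(d-d_0)^2+\tfrac12K\theta^2+\dots, \tag{7}$$

$$K=\min_\eta\Big\{\sigma^{lv}\!\int|\nabla\eta|^2d^2r+g''\!\int_\Omega(\eta-r_1)^2d^2r\Big\},$$

where $r_1$ is a Cartesian coordinate in the facet. The tilt stiffness $K$ is isotropic by sixfold symmetry.

For a disk of radius $c$, put $\kappa^2=g''/\sigma^{lv}$. The minimizer is $[r+C_1I_1(\kappa r)]\cos\varphi$ inside the disk and $C_2r^{-1}\cos\varphi$ outside, where $I_n$ are modified Bessel functions. Matching values and slopes gives $C_1=-2/[\kappa I_0(\kappa c)]$. The minimum equals $-g''\int_\Omega(\eta-r_1)r_1\,d^2r$, so that

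$$K=2\pi\sigma^{lv}c^2\,I_2(\kappa c)/I_0(\kappa c). \tag{8}$$

Since $K$ increases with $\Omega$, its value for the critical hexagon lies between the values of eq. (8) at $c=a$ and $c=2a/\sqrt3$.

### 2.2 Kinetic equation

The equilibrium distribution of clusters is $f=Ce^{-Bw}$, with respect to the uniform measure in the facet positions and the orientation. Attached and immersed clusters are states of the same system. The constant $C$ is therefore common to both modes and cancels from their ratio.

Attachment and detachment of molecules make facet $i$, of area $A_i$, diffuse along its normal with coefficient $k_BT\beta_i/A_i$. Here $\beta_i=\beta_b$ or $\beta_p$ is its growth coefficient. Let $D_{\rm int}$ be the resulting diffusion matrix for the internal coordinates $\omega=(x,y,\boldsymbol\xi)$. At $x=1$ and $\boldsymbol\xi=0$ it does not couple $x$, $y$ and $\boldsymbol\xi$, and

$$D_{xx}=\frac{D_0}{y},\qquad D_{yy}=2mD_0,\qquad D_0=\frac{k_BT\beta_p}{4A_*ah},\qquad m=\frac{\beta_ba}{\beta_ph}. \tag{9}$$

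The motion of the basal facets also makes the center diffuse along the axis, with coefficient $2mD_0h^2$. To this we add an arbitrary positive definite matrix for Brownian translation and rotation, which may depend on depth. The sum is $D_{\rm ext}$.

We take $D=D_{\rm int}\oplus D_{\rm ext}$. This omits only a correlation between shape changes and lateral displacements, which vanishes for regular hexagons. Cluster sizes are cut off at a fixed, sufficiently large multiple of the critical size. The coefficients are regularized at vanishing facet area, so that $D$ is continuous and positive definite.

Write the steady-state distribution as $(1-\psi)f$. The Fokker–Planck equation is then $\nabla\cdot(fD\nabla\psi)=0$, with the following boundary conditions:

- Small clusters, with $\alpha<1$ and $w_1$ below a fixed small positive number, are in equilibrium: $\psi=0$.
- Large clusters, with $\alpha>1$ and $w_1<0$, are removed: $\psi=1$.
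- All other boundaries are reflecting.

By Dirichlet's principle, the number of nuclei formed in the droplet per unit time is

$$\tfrac43\pi R^3J=\min_\psi\int f\,\nabla\psi\cdot D\nabla\psi . \tag{10}$$

The same problem with $U=0$ defines $J_v$.

## 3 The total rate of ice nucleation as a function of droplet radius and temperature

Let $U_*$ be the interaction of the volume-based nucleus, held at fixed size and shape, with the surface. Its adsorption length is

$$\Gamma=\int_0^\infty\big\langle e^{-U_*/k_BT}-1\big\rangle_{\rm or}\,dz ,$$

where the average is over orientations. This is an equilibrium quantity.

Let $0\le u<1$, and let $B\to\infty$ with the function $w$ and the ratios of the diffusion coefficients held fixed. We shall show that

$$J(T,R)=J_v\Big(1+\frac{R_c}{R}\Big)\big[1+o(1)+O(h/R)\big], \tag{11}$$

$$R_c=3\Lambda\,s^{-3/2}\,\Gamma, \tag{12}$$

$$\Gamma=\delta\,\Big(\frac{2\pi}{E}\Big)^{1/2}\frac{k_BT}{K}\,e^{E}\,[1+o(1)]. \tag{13}$$

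The error in eq. (11) is uniform in $R$. The kinetic factor $\Lambda$ obeys

$$\frac1{\sqrt{1+u}}\le\Lambda\le\frac{\sqrt2}{\sqrt{1+u}} \tag{14}$$

for all values of the growth coefficients and Brownian mobilities.

### 3.1 The two nuclei

We first locate the saddle points that control the rate. By spherical symmetry, $\psi$ depends only on $\omega$, on $z$, and on the direction of the surface normal relative to the crystal.

Put $\rho=\sqrt\alpha\le x$, $p=\rho-1$ and $q=2y\rho-s(1+\rho)$. Equation (3) becomes the identity

$$w_s=s-pq+2y(x-\rho). \tag{15}$$

Hence $w_s<s$ implies $pq>0$. The small clusters thus have $p,q<0$ and the large ones have $p,q>0$, so the surface $\Sigma_s$ defined by $p+q=0$ separates them.

On $\Sigma_s$, eqs. (6) and (15) give $w\ge s+p^2+2y(x-\rho)$. It follows that $w>s$ everywhere on $\Sigma_s$ except at

$$x=1,\quad y=s,\quad\boldsymbol\xi=0,\quad d=d_0,\quad\boldsymbol\theta=0. \tag{16}$$

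Conversely, consider the path $y=sx$, $\boldsymbol\xi=0$, $d=d_0$, $\boldsymbol\theta=0$. It joins the small clusters to the large ones, and along it $w=s(3x^2-2x^3)$, which is less than $s$ except at $x=1$.

The surface-stimulated nucleus is therefore given by eq. (16). There are two copies of it, one for each basal facet. Its work of formation $sW_*$ agrees with refs. 4 and 10. The same argument with $s=1$ gives the volume-based nucleus.

With $X=x-1$ and $Y=y-s$, the expansion of $w$ about the nucleus (16) is

$$w=s-sX^2-2XY+s|\boldsymbol\xi|^2+\frac{A_*g''(d-d_0)^2+K\theta^2}{2W_*}+\dots \tag{17}$$

In the bulk, $s=1$ and the last term is absent.

### 3.2 Contributions of the two modes

Consider a saddle point in $n$ dimensions, with Hessian $H$ of $w$ and equilibrium density $f_*$. Its rate of instability is

$$\lambda=\max_{\mathbf v}\frac{-\mathbf v\cdot H\mathbf v}{\mathbf v\cdot D^{-1}\mathbf v}. \tag{18}$$

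The flux across it is given by Langer's formula,$^{19}$

$$f_*\,\frac{B\lambda}{2\pi}\Big(\frac{2\pi}{B}\Big)^{n/2}|\det H|^{-1/2}\,[1+o(1)]. \tag{19}$$

We recall its variational derivation,$^{20}$ because we need it uniformly in $R$. Normalize the maximizer in eq. (18) by $\mathbf v\cdot D^{-1}\mathbf v=1$. Let $t$ be the coordinate along $\mathbf v$, and let $\zeta$ denote coordinates in the $H$-orthogonal plane. Near the saddle, $w$ differs from its saddle value by $-\lambda t^2/2+\zeta\cdot H\zeta/2$, and $\nabla t\cdot D\nabla t=1$.

For an upper bound, bend the separating surface near the saddle so that it coincides with $t=0$. Let $\psi$ rise from 0 to 1 in a thin layer around this surface, with

$$d\psi/dt=(B\lambda/2\pi)^{1/2}e^{-B\lambda t^2/2}$$

near the saddle. The rest of the layer contributes exponentially less to eq. (10), and Gaussian integration gives eq. (19).

For a lower bound, bend the path of Section 3.1 so that it is tangent to $\mathbf v$. Surround it with a narrow bundle of curves labeled by $\zeta$, and retain in eq. (10) only this bundle and only the derivative along the curves. Since $\psi$ rises by unity along each curve, the Cauchy–Schwarz inequality bounds its contribution from below by $(\int dt/f)^{-1}[1+o(1)]$, with the volume element included in $f$. Integration over $\zeta$ again gives eq. (19).

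In the droplet, the bundles through the surface nuclei lie at $z<z_0$. Those through the volume nuclei can be taken at fixed $z>2z_0$. They are disjoint, so their lower bounds add.

For the upper bound we use the separating surface $\Sigma_{s'(z)}$. Here $s'=s$ for $z\le z_0$, $s'=1$ for $z\ge2z_0$, and $s'$ increases smoothly in between. In the intermediate layer $U=0$, so on this surface

$$w=w_{s'}+(1-s')\alpha\ge s'+p^2+(1-s')\rho^2>s .$$

That layer thus contributes exponentially less than the surface nuclei. Both bounds therefore equal $\frac43\pi R^3J_v+4\pi R^2J_s$, up to a relative error $o(1)+O(h/R)$, where $J_s$ is the flux (19) per unit area. This is eq. (11) with $R_c=3J_s/J_v$.

The ratio $J_s/J_v$ can now be read off from eqs. (17) and (19):

- The $(X,Y)$ block of $H$ has determinant $-4$ for every $s$, and cancels.
- The three shape distortions give $s^{-3/2}$.
- The Boltzmann factors give $e^{E}$.
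- The film thickness gives $(2\pi k_BT/A_*g'')^{1/2}=\delta(2\pi/E)^{1/2}$.
- The tilt, with two basal facets and measure $d^2\theta/4\pi$, gives $2(2\pi k_BT/K)/4\pi=k_BT/K$.
- The rates of instability of the two nuclei give $\Lambda\equiv\lambda_s/\lambda_v$.

By eq. (7), the product of the third, fourth and fifth factors is the Laplace approximation to the integral $\Gamma$. This establishes eqs. (12) and (13).

The result is unchanged if premelting forbids the birth of clusters in a surface layer of any fixed thickness, provided that $U$ vanishes with the cluster size. The trial function remains admissible. The path can be extended by carrying a very small cluster across the layer, at a work less than $sW_*$.

It is essential, on the other hand, that the cluster be captured while still subcritical. At $\alpha=1$ one has $w_1=1+2y(x-1)\ge1$. A cluster whose base reaches the critical area before it meets the surface has already paid the full bulk barrier.

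### 3.3 Bounds on the kinetic factor

For a parameter $\mu>0$, the quadratic equation for the maximum gives

$$\max_{X,Y}\frac{2sX^2+4XY}{sX^2/D_0+Y^2/(\mu mD_0)}=D_0\Big(1+\sqrt{1+4\mu m/s}\Big). \tag{20}$$

The bulk corresponds to $s=1$ and $\mu=2$, so $\lambda_v=D_0(1+\sqrt{1+8m})$.

For the surface nucleus, discard the non-negative contributions of $\boldsymbol\xi$, $d$ and $\boldsymbol\theta$ to $\mathbf v\cdot H\mathbf v$. Discard also the contributions of $\boldsymbol\xi$ and $D_{\rm ext}$ to $\mathbf v\cdot D^{-1}\mathbf v$. This can only increase the maximum (18), so $\lambda_s$ is at most the value (20) with $\mu=2$.

Next restrict $\mathbf v$ to displacements with $d$, $\boldsymbol\theta$ and $\boldsymbol\xi$ fixed. The center then moves by $hY$, which adds at most $Y^2/(2mD_0)$ to the denominator. Hence $\lambda_s$ is at least the value (20) with $\mu=1$. Thus

$$\frac{1+\sqrt{1+4m/s}}{1+\sqrt{1+8m}}\le\Lambda\le\frac{1+\sqrt{1+8m/s}}{1+\sqrt{1+8m}} .$$

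For $\frac12\le s\le1$ and every $m>0$, the left side is at least $(2s)^{-1/2}$ and the right side is at most $s^{-1/2}$. This proves eq. (14).

Setting $\Lambda$ equal to the geometric mean of its bounds therefore introduces an error of at most 19%, even if none of the kinetic coefficients is known.

### 3.4 Exact bounds and weakly interacting surfaces

Equation (13) requires $E\gg1$. To treat the opposite case, let $f_v$ and $\psi_v$ be the equilibrium density and the exact solution in the bulk. Denote by $\langle\cdots\rangle_v$ the average over $\omega$ with the probability density $f_v\nabla\psi_v\cdot D_{\rm int}\nabla\psi_v/J_v$. Then, for any $B$ and any bounded $U$,

$$\overline{\langle e^{U/k_BT}\rangle_v^{-1}}\;\le\;\frac{J}{J_v}\;\le\;\overline{\langle e^{-U/k_BT}\rangle_v}\,, \tag{21}$$

where the bar denotes the average over positions in the droplet and over orientations.

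The upper bound follows on using $\psi_v$ as the trial function in eq. (10). For the lower bound, drop $D_{\rm ext}$ and fix the position and orientation. Since $\psi_v$ solves the bulk problem, every admissible $\psi$ satisfies $\int f_v\nabla\psi_v\cdot D_{\rm int}\nabla\psi\,d\omega=J_v$. The Cauchy–Schwarz inequality gives

$$J_v^2\le J_v\,\langle e^{U/k_BT}\rangle_v\int f_ve^{-U/k_BT}\,\nabla\psi\cdot D_{\rm int}\nabla\psi\,d\omega .$$

Integration over positions and orientations completes the derivation.

As $B\to\infty$, the average $\langle\cdots\rangle_v$ concentrates at the nucleus. Indeed, the integrand of eq. (10) for the trial function of Section 3.2 concentrates there. The same quadratic form, evaluated on the difference between that function and $\psi_v$, equals the excess of the trial value over $J_v$, which is $o(J_v)$.

Suppose now that $U/k_BT$ remains a fixed continuous function, of either sign, as $B\to\infty$. The two bounds (21) then merge, and

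$$J/J_v=1+3\,[\Gamma+o(h)]/R+O(h^2/R^2). \tag{22}$$

This is eq. (12) with $s=\Lambda=1$, so the same expression describes both strong and weak adhesion. A repelling surface has $\Gamma<0$ and lowers the rate, as was observed in the simulations of ref. 13.

### 3.5 Crossover radius and ice–air interfacial tension

From eqs. (2), (12) and (13), for $u>0$,

$$\frac{R_c}{R_c^{\rm DR}}\simeq\frac{\Lambda}{s^{3/2}}\,\frac{\delta}{uh}\Big(\frac{2\pi}{E}\Big)^{1/2}\frac{k_BT}{K}\;\propto\;B^{-3/2}. \tag{23}$$

Equation (2) thus has the correct exponential factor, but it misses the entropy lost when the nucleus is confined in depth and in two tilt angles.

The integrand of eq. (10) increases wherever $U$ decreases. Deepening the film potential can therefore never lower $J$, and the nonmonotonic dependence of eq. (2) on $u$ is an artifact.

The closed form is strictly monotonic as well. As a minimum of linear functions of $g''$, $K$ is concave, so $d\ln K/d\ln g''\le1$. At fixed $B$, $\delta$ and $\Lambda$ it follows that $d\ln R_c/dE\ge1-3/(2E)$. For $E>3/2$, a measured crossover radius thus determines a single value of $u$, and with it

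$$\sigma^{sv}=\sigma^{lv}+u\sigma_b . \tag{24}$$

The same artifact accounts for the local maximum of $R_c(T)$ near 233.5 K reported in ref. 10. The function $u(T)$ fitted there falls to zero at 233 K, which forces $R_c^{\rm DR}$ to vanish at that temperature. Equation (12) contains no such factor.

A line tension $\tau$ at the rim of the attached facet adds $\tau x/(a\sigma_b)$ to $w_s$. The saddle stays at $x=1$, and the barrier depends on $\sigma^{sv}+2\tau/a$. If $\tau\ne0$, it is essentially this combination that eq. (24) determines.

All quantities in eq. (11) refer to the pressure inside the droplet.$^{16,17}$ Let $v_l$ and $v_i$ be the molecular volumes of water and ice. At fixed tensions and mobilities, the Laplace pressure multiplies $\Delta$ by $1-R_0/R$, where $R_0=2\sigma^{lv}(1-v_l/v_i)/\Delta$. Expanding the two barriers to first order in $R_0/R$ gives

$$J(T,R)\simeq J_v(T)\Big[e^{-R_p/R}+\frac{R_c}{R}\,e^{-sR_p/R}\Big],\qquad R_p=2BR_0, \tag{25}$$

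with $J_v$ and $R_c$ now taken at ambient pressure. The surface contribution does not grow indefinitely as $R$ decreases, but peaks at $R=sR_p$.

### 3.6 Nuclei of other shapes

The barrier can be bounded without assuming a prism. The argument uses the constructions of Winterbottom$^{21}$ and of Cahn and Hoffman,$^{22}$ with the film absorbed into $\sigma^{sv}$.

Let $\mathcal P$ be the Wulff body, defined by $\mathbf k\cdot\mathbf n\le\sigma^{ls}(\mathbf n)$ for all facet normals $\mathbf n$, and assume that it is centrally symmetric. Suppose that only its facets with normals $\pm\boldsymbol\nu$ and tension $\sigma_b$ satisfy eq. (1), with $u\ge0$ and $\sigma^{sv}\ge\sigma_b$. Let $\mathcal Q$ be the part of $\mathcal P$ where $\mathbf k\cdot\boldsymbol\nu\le u\sigma_b$.

Let the liquid surface have any shape that is flat far from the cluster, with upward normal $\mathbf e$ there. Choose the sign of $\boldsymbol\nu$ so that $\boldsymbol\nu\cdot\mathbf e\ge0$. By projection onto the horizontal plane, the change in the liquid–air area is at least $-\int\mathbf n\cdot\mathbf e\,dS$, taken over the exposed part of the crystal.

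A unit area of the crystal therefore costs $\sigma^{ls}(\mathbf n)$ if immersed, and at least $\sigma^{sv}(\mathbf n)-\sigma^{lv}\mathbf n\cdot\mathbf e$ if exposed. The second cost is at least $u\sigma_b$ for $\mathbf n=\boldsymbol\nu$, and at least $\sigma^{ls}(\mathbf n)$ for all other facets. Both costs are thus no smaller than the support function of $\mathcal Q$.

By the Wulff–Minkowski inequality,$^{23}$ the integral of this support function over the boundary of a body of volume $V$ is at least $3|\mathcal Q|^{1/3}V^{2/3}$. Subtracting $\Delta V$ and maximizing over $V$ shows that the barrier is at least $4|\mathcal Q|/\Delta^2$. This value is attained by scaled copies of $\mathcal Q$ with the cut face in the flat surface. The bulk barrier is $4|\mathcal P|/\Delta^2$, so the ratio of the barriers is $s=|\mathcal Q|/|\mathcal P|$.

By Brunn's theorem,$^{23}$ the areas of parallel sections of $\mathcal P$ do not increase away from its center. The removed cap is therefore at most a fraction $1-u$ of the upper half of $\mathcal P$. By convexity, the cap also contains a copy of that half, scaled by $1-u$ about a point of the top facet. Hence

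$$\tfrac12(1-u)^3\le1-s\le\tfrac12(1-u). \tag{26}$$

The upper bound is attained by prisms, and the lower one is approached by bipyramids. Among centrally symmetric crystals, the prism thus gives the largest reduction of the barrier. For a given reduction, it gives the largest estimate of $\sigma^{sv}$.

## 4 Numerical Estimates

The following values were obtained by hand from the closed expressions above. We take $T=236$ K, $\sigma^{lv}=80.4$ dyn/cm, $\sigma_b=\sigma_p=18.5$ dyn/cm and $B=32$, so that $a=h=0.90$ nm. With $u=0.55$, the value of the fit of ref. 10 at this temperature, eq. (2) gives $R_c^{\rm DR}=2.0$ μm. These inputs thus reproduce the crossover radius obtained there from the data of ref. 6, and correspond to $\sigma^{sv}=90.6$ dyn/cm.

We use $\Lambda=1$, which lies within the bounds (14), and evaluate eq. (8) for the disk of equal area, $c=0.95$ nm. The length $\delta$ is not known for real water at this temperature, so we consider three molecular values. The contact angle $\vartheta$ of water on ice follows from $1-\cos\vartheta=(1-u)\sigma_b/\sigma^{lv}$.

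| $\delta$ (nm) | 0.1 | 0.2 | 0.4 |
|---|---|---|---|
| $K/k_BT$ at $u=0.55$ | 65 | 29 | 9.2 |
| $R_c$ at $u=0.55$ (nm) | 8 | 38 | 240 |
| $u$ required for $R_c=2$ μm | 0.20 | 0.29 | 0.40 |
| corresponding $\sigma^{sv}$ (dyn/cm) | 84.1 | 85.7 | 87.8 |
| corresponding $\vartheta$ | 35° | 33° | 30° |

With the interfacial tension of ref. 10, the crossover radius is one to two orders of magnitude smaller than 2 μm. To recover that radius, $\sigma^{sv}$ must be lower by 3 to 6.5 dyn/cm. Varying either $\Lambda$ or $c$ between its bounds changes $u$ by less than 0.03.

At the barrier ratio of the middle column, eq. (26) places $u$ between 0.11 and 0.29 for any centrally symmetric shape. With $1-v_l/v_i\approx0.05$, the length $R_p$ is about 13 nm, so the pressure correction is negligible for micrometer droplets.

The required contact angles are much larger than the value of about 12° measured near the melting point.$^{24}$ If that angle persisted at 236 K, one would have $E\approx1.5$, and eq. (22) would be the appropriate limit. By eq. (6), $\Gamma\le(e^E-1)L$, where $L$ is the range of depths over which the nucleus is attracted. For $L\approx1$ nm this gives $R_c\lesssim11$ nm.

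Within this model, therefore, a micrometer crossover in pure water requires ice to be much less wettable at 236 K than near 273 K, or else a sizable negative line tension.

### 4.1 Concluding remarks

We have replaced the postulated rate of surface-stimulated ice nucleation by an asymptotically exact solution of a kinetic equation. It allows for independent motion of all facets, translation and rotation of the cluster, a premelted film, and deformation of the droplet surface. The crossover radius is determined by equilibrium properties, up to a kinetic factor fixed to within 19%. It can therefore be estimated from the free energy of a nucleus held near the surface, without sampling nucleation events. Equation (25) is in a form suitable for cloud models.

These results are statements about the model of Section 2. Real nuclei of nanometer size are rough, and capillary waves are included here only through the tensions and the film potential. The bounds (21) hold at any barrier, but we have not bounded the corrections to eqs. (11)–(13) at $B\approx30$. The numerical values also depend on $\delta$ and on a crossover radius that is not firmly established experimentally. They are estimates, not a new measurement of $\sigma^{sv}$.
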